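\documentclass[12pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\KK{{\mathbb K}}
\def\ot{\otimes}
\def\id{\mathrm{id}}
\def\op{\mathrm{op}}
\def\End{\mathrm{End}}

\begin{document}

\title[Rota-Baxter systems and multiplicative maps]{Rota-Baxter systems, dendriform algebras and multiplicative maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equivalence between Rota-Baxter systems and a class of dendriform algebras [T.\ Brzezi\'nski, {\em Rota-Baxter systems, dendriform algebras and covariant bialgebras,} arXiv:1503.05073 (2015)] is derived from one factorisation. The Rota-Baxter equations state that a certain map is multiplicative, and the dendriform axioms state the same of its composite with the regular representation. Both implications follow at once, and the algebras on which the equivalence holds are determined. Applied to the dual bimodule, the same argument yields the construction of covariant bialgebras from associative Yang-Baxter pairs.
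\end{abstract}
\maketitle

\section{Introduction}
The aim of this note is to reduce the main result of Brzezi\'nski's paper \cite{Brz} to two facts: multiplicative maps can be composed, and an injective one can be cancelled.

Consider a vector space with bilinear operations $\prec$ and $\succ$, and write $a*b = a\succ b + a\prec b$. It is a {\em dendriform algebra} in the sense of Loday \cite{Lod} if, for all its elements $a,b,c$,
\begin{subequations}\label{dend}
\begin{gather}
(a*b)\succ c = a\succ(b\succ c), \qquad c\prec(a*b) = (c\prec a)\prec b, \label{dend.out}\\
(a\succ c)\prec b = a\succ (c\prec b). \label{dend.mid}
\end{gather}
\end{subequations}
Any two linear operators $R,S$ on an associative algebra $A$ give operations
\begin{equation}\label{oper}
a\succ b = R(a)b, \qquad a\prec b = aS(b), \qquad a*b = R(a)b+aS(b).
\end{equation}
Following \cite{Brz}, we call $(A,R,S)$ a {\em Rota-Baxter system} when
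\begin{equation}\label{RB}
R(a*b) = R(a)R(b), \qquad S(a*b) = S(a)S(b), \qquad \mbox{for all $a,b\in A$.}
\end{equation}
The result in question, \cite[Proposition~2.5]{Brz}, asserts that \eqref{RB} implies \eqref{dend}, and that the converse holds for non-degenerate $A$. Its first half extends constructions of Aguiar \cite{Agu:pre} and Ebrahimi-Fard \cite{Ebr}.

The proof in \cite{Brz} checks the axioms one at a time, once for each implication. The versions of the first half for a single operator on a bimodule, in \cite{Uch} and \cite{BGN}, are also proved axiom by axiom. Das \cite{Das} states the first half for two operators on a bimodule, and describes \eqref{RB} by graphs, Nijenhuis operators and Maurer-Cartan elements. The two readings of the axioms that we use are known: Rota-Baxter operators are homomorphisms for $*$, see \cite{BGN}, \cite{Das}, and a dendriform algebra is a bimodule over its product $*$, see \cite[Section~2.2]{Uch} and \cite{BGN}.

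In Section~\ref{sec.main} we join these readings by a factorisation, which treats both operators and both implications together. The whole proof is the paragraph following Proposition~\ref{prop.main}, and it relies on no other result. The rest of the note draws consequences. We show that non-degeneracy is necessary for the converse, unless the product of $A$ is zero. In Section~\ref{sec.cov} we show that the other central construction of \cite{Brz}, that of quasitriangular covariant bialgebras, is an instance of the same factorisation.

We work over an arbitrary field $\KK$. Unless called dendriform, an algebra is associative, and it need not have an identity. An algebra $A$ is {\em non-degenerate} if each of the conditions $xA=0$ and $Ax=0$ forces $x=0$. A linear map between spaces with bilinear products is {\em multiplicative} if it preserves the products, which are not assumed to be associative. Statements of \cite{Brz} are numbered as in the arXiv version.

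\section{Rota-Baxter systems and the regular representation}\label{sec.main}
Here we prove the equivalence, find its exact scope, and extend it to bimodules. For a vector space $V$, let $E(V)$ be the algebra $\End(V)\times\End(V)^{\op}$, with product $(f,g)(f',g') = (f\circ f',\, g'\circ g)$.

\begin{proposition}[{\cite[Proposition~2.5]{Brz}}]\label{prop.main}
Let $R,S$ be linear operators on an algebra $A$, and let $\prec,\succ$ be as in \eqref{oper}.
\begin{enumerate}
\item Equations \eqref{RB} imply that $(A,\prec,\succ)$ is a dendriform algebra.
\item For non-degenerate $A$ the converse holds too.
\end{enumerate}
\end{proposition}
\begin{proof}
Give $A\times A$ the componentwise product, and consider
\begin{equation}\label{factor}
(A,*) \xrightarrow{\ \Phi=(R,S)\ } A\times A \xrightarrow{\ \pi\ } E(A), \qquad \pi(x,y) = (c\mapsto xc,\ c\mapsto cy),
\end{equation}
so that $\pi\Phi(a) = (c\mapsto a\succ c,\ c\mapsto c\prec a)$. Then \eqref{RB} says that $\Phi$ is multiplicative, and \eqref{dend.out} says that $\pi\Phi$ is. As $A$ is associative, $\pi$ is multiplicative and \eqref{dend.mid} always holds. So (1) follows by composing $\Phi$ with $\pi$. Non-degeneracy says that $\pi$ is injective, so (2) follows by cancelling $\pi$ in $\pi\Phi(a*b) = \pi(\Phi(a)\Phi(b))$.
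\end{proof}

For arbitrary $R$ and $S$, denote the two components of $\Phi(a*b)-\Phi(a)\Phi(b)$ by
\begin{equation}\label{omega}
\omega_R(a,b) = R(a*b)-R(a)R(b), \qquad \omega_S(a,b) = S(a*b)-S(a)S(b).
\end{equation}

\begin{corollary}\label{cor.sharp}
Let $A$ be any algebra.
\begin{enumerate}
\item The operations \eqref{oper} are dendriform if and only if $\omega_R(a,b)A=0$ and $A\,\omega_S(a,b)=0$, for all $a,b\in A$.
\item Conditions \eqref{dend} and \eqref{RB} are equivalent for all pairs $(R,S)$ if and only if $A$ is non-degenerate or has zero product.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) The map $\pi\Phi$ is multiplicative precisely when $(\omega_R,\omega_S)$ takes values in $\ker\pi$.

(2) The non-degenerate case is Proposition~\ref{prop.main}, and for the zero product both conditions always hold. In the remaining case choose $x,y\in A$ and a linear form $f$ with $f(xy)=1$, as well as $z\neq 0$ with $zA=0$ or $Az=0$. If $zA=0$, put $R(a)=f(a)z$ and $S=\id$. Then $\succ$ is zero and $\prec$ is the product of $A$, so \eqref{dend} holds, whereas $\omega_R(x,y)=z\neq 0$. If $Az=0$, interchange the definitions of $R$ and $S$. Then $\prec$ is zero, $\succ$ is the product of $A$, and $\omega_S(x,y)=z$.
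\end{proof}

The proof of Proposition~\ref{prop.main} does not use the fact that the domain and the codomain of $R$ and $S$ coincide. Let $B$ be an algebra, $V$ a $B$-bimodule and $R,S:V\to B$ linear maps. Put $u\succ v = R(u)\cdot v$ and $u\prec v = u\cdot S(v)$, and define $\omega_R,\omega_S$ by \eqref{omega}. When both vanish, $(R,S)$ is a {\em generalised Rota-Baxter system} \cite{Das}; see also \cite{MMS}.

\begin{corollary}\label{cor.bim}
In this setting the following statements hold.
\begin{enumerate}
\item If $\omega_R=\omega_S=0$, then $(V,\prec,\succ)$ is a dendriform algebra. The converse is true if $V$ is faithful as a left and as a right $B$-module.
\item For any $R,S$ and all $u,v,w\in V$,
\begin{equation}\label{assoc}
(u*v)*w - u*(v*w) = \omega_R(u,v)\cdot w - u\cdot\omega_S(v,w).
\end{equation}
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Replace \eqref{factor} by $(V,*)\to B\times B\to E(V)$, with $\pi$ given by the two actions. The bimodule axioms make $\pi$ multiplicative and give \eqref{dend.mid}, and faithfulness makes $\pi$ injective. Compose and cancel as before.

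(2) By \eqref{dend.mid}, the left-hand side of \eqref{assoc} equals
$$
\bigl[(u*v)\succ w - u\succ(v\succ w)\bigr] - \bigl[u\prec(v*w) - (u\prec v)\prec w\bigr].
$$
The two brackets are $\omega_R(u,v)\cdot w$ and $u\cdot\omega_S(v,w)$.
\end{proof}

\section{Covariant bialgebras and the dual bimodule}\label{sec.cov}
There are two steps. First, associative Yang-Baxter pairs in $A$ are recognised as generalised Rota-Baxter systems on the dual space $A^*$. Then Corollary~\ref{cor.bim} is read as a statement about a coproduct on $A$.

\subsection{Yang-Baxter pairs as Rota-Baxter systems}
Fix an algebra $A$ and tensors $r=\sum r'\ot r''$, $s=\sum s'\ot s''$ in $A\ot A$. Write $r_{12}=r\ot 1$, $r_{23}=1\ot r$, $r_{13}=\sum r'\ot 1\ot r''$, and likewise for $s$, with an identity adjoined to $A$ if needed. On a tensor power of $A$, the left action of $A$ is on the first factor and the right action is on the last one.

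\begin{definition}[{\cite[Definition~3.1]{Brz}}]
The pair $(r,s)$ is an {\em associative Yang-Baxter pair} if both of the following tensors vanish:
$$
P = r_{13}r_{12} - r_{12}r_{23} + s_{23}r_{13}, \qquad
Q = s_{13}r_{12} - s_{12}s_{23} + s_{23}s_{13}.
$$
\end{definition}

Take $B=A^{\op}$ and $V=A^*$, with the actions $(x\cdot f)(a)=f(xa)$ and $(f\cdot x)(a)=f(ax)$. Juxtaposition always denotes the product of $A$. Define $R,S:A^*\to A^{\op}$ and $\Delta:A\to A\ot A$ by
\begin{equation}\label{dual}
R(f) = -\sum f(s')s'', \qquad S(f) = \sum r'f(r''), \qquad \Delta(a)=ar-sa.
\end{equation}
The operations induced on $A^*$ are
\begin{equation}\label{dual.oper}
(f\succ g)(a) = -(f\ot g)(sa), \qquad (f\prec g)(a) = (f\ot g)(ar),
\end{equation}
and hence $f*g=(f\ot g)\circ\Delta$.

\begin{lemma}\label{lem.dual}
For all $f,g\in A^*$,
$$
\omega_R(f,g) = -(f\ot g\ot\id)(Q), \qquad \omega_S(f,g) = -(\id\ot f\ot g)(P).
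$$
Thus $(r,s)$ is an associative Yang-Baxter pair if and only if $(R,S)$ is a generalised Rota-Baxter system.
\end{lemma}
\begin{proof}
Since $R$ and $S$ take values in the opposite algebra,
\begin{align*}
\omega_R(f,g) &= R(f*g)-R(g)R(f) = -(f\ot g\ot\id)\bigl((\Delta\ot\id)(s) + s_{23}s_{13}\bigr),\\
\omega_S(f,g) &= S(f*g)-S(g)S(f) = (\id\ot f\ot g)\bigl((\id\ot\Delta)(r) - r_{13}r_{12}\bigr).
\end{align*}
The definition of $\Delta$ gives
$$
(\Delta\ot\id)(s) = s_{13}r_{12}-s_{12}s_{23}, \qquad (\id\ot\Delta)(r) = r_{12}r_{23}-s_{23}r_{13},
$$
and the formulae follow. The last assertion holds because tensor products of linear forms separate the points of $A\ot A\ot A$, in any dimension.
\end{proof}

\begin{remark}
Treating a solution of a Yang-Baxter equation as two homomorphisms out of the dual is a standard device; for $r=s$ compare \cite{Agu:inf}. The closest precedents for Lemma~\ref{lem.dual} concern skew-symmetric tensors: \cite[Section~2.1]{Uch} for one tensor and \cite{Das} for a pair. No symmetry is needed here, because \eqref{dual} contracts $r$ and $s$ in different legs.
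\end{remark}

\subsection{Quasitriangular covariant bialgebras}
\begin{definition}[{\cite[Definitions~3.6 and 3.7]{Brz}}]
Let $\delta_1,\delta_2:A\to A\ot A$ be derivations. A linear map $\Delta:A\to A\ot A$ makes $(A,\delta_1,\delta_2,\Delta)$ a {\em covariant bialgebra} if it is coassociative and, for all $a,b\in A$,
\begin{equation}\label{cov}
\Delta(ab) = \Delta(a)b + a\delta_1(b) = a\Delta(b)+\delta_2(a)b.
\end{equation}
\end{definition}

The first assertion below comprises \cite[Proposition~3.15 and Corollary~3.17]{Brz}. The second is the counterpart of Proposition~\ref{prop.main} for Yang-Baxter pairs.

\begin{proposition}\label{prop.cov}
Let $\Delta(a)=ar-sa$, and consider the inner derivations $\delta_r(a)=ar-ra$ and $\delta_s(a)=as-sa$.
\begin{enumerate}
\item The quadruple $(A,\delta_r,\delta_s,\Delta)$ is a covariant bialgebra exactly when $aP=Qa$ for all $a\in A$. In particular, this is so for every associative Yang-Baxter pair.
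\item If $(r,s)$ is an associative Yang-Baxter pair, then the operations \eqref{dual.oper} make $A^*$ a dendriform algebra. For non-degenerate $A$ the converse holds too.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) All three expressions in \eqref{cov} equal $abr-sab$. The map $\Delta$ is coassociative if and only if the product $f*g=(f\ot g)\circ\Delta$ is associative. By \eqref{assoc} and Lemma~\ref{lem.dual},
$$
\bigl((f*g)*h - f*(g*h)\bigr)(a) = (f\ot g\ot h)(aP-Qa),
$$
for all $f,g,h\in A^*$ and $a\in A$, which proves the claim.

(2) An element $x$ annihilates $A^*$ from the left if and only if $xA=0$, and from the right if and only if $Ax=0$. Hence $A^*$ is faithful on both sides when $A$ is non-degenerate. Now apply Corollary~\ref{cor.bim}(1) and Lemma~\ref{lem.dual}.
\end{proof}

\section{Conclusions}
The proof of \cite[Proposition~2.5]{Brz} consists of four verifications, one for each operator and each implication, two of which are left to symmetry. Here they are replaced by one composition and one cancellation, and non-degeneracy appears as the injectivity of the cancelled map. The gain is modest and lies in the structure of the argument. The original proof takes only a few lines, and evaluating \eqref{factor} on elements returns its identities.

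We do not claim that Section~\ref{sec.cov}, taken alone, is shorter than a direct expansion of the coassociative law. It shows that two results proved independently in \cite{Brz} are the cases $V=A$ and $V=A^*$ of Corollary~\ref{cor.bim}. For other bimodules, the same corollary reduces the converse implication to a check of faithfulness.

\end{document}
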